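\documentclass[12pt,a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem*{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\begin{document}
\title[Newton functions without Baker domains]{Newton functions without Baker domains, by closing orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Bergweiler's theorem that the Newton function
of a zero-free entire function can be transcendental and yet have no
invariant Baker domain. The proof rests on the theorems of Baire and
Hurwitz and on the observation that a small perturbation turns an
unbounded orbit into a periodic one. It also yields Bergweiler's answers
to a question of Buff and to a question of R\"uckert and Schleicher.
\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}
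The Newton function of a nonconstant entire function $f$ is
$$N_f(z):=z-\frac{f(z)}{f'(z)};$$
background on its iteration can be found in~\cite{Ber93}.
Its fixed points in $\C$ are the zeros of~$f$. They are attracting, and
the Fatou component containing a zero is the {\em immediate basin} of
that zero. As in~\cite{Ber10}, a {\em virtual immediate basin} is an
invariant Fatou component in which the iterates $N_f^k$ tend to~$\infty$.
For transcendental $N_f$ this is the same as an {\em invariant Baker
domain}. More generally, a {\em Baker domain} of a transcendental entire
function is a periodic Fatou component in which the iterates tend
to~$\infty$.

Douady proposed a connection between virtual immediate basins and the
asymptotic value $0$ of~$f$. Buff and R\"uckert~\cite{BufRuc} proved that
a logarithmic singularity over $0$ produces such a basin, and they
obtained a partial converse; the full converse is
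false~\cite{BerDraLan}. Since $0$ is an asymptotic value of every
nonconstant zero-free entire function, one might expect a virtual
immediate basin whenever there is no zero to be found.
Bergweiler~\cite[Theorem~1]{Ber10} disproved this. We give a new proof of
his result, in the following stronger form.

\begin{thm}\label{th1}
For some zero-free entire function $f$, the Newton function $N_f$ is
transcendental and has no invariant Baker domain. In fact, $f$ can be
chosen so that $N_f$ is entire and has no Baker domain of any period.
\end{thm}

The Newton function in~\cite{Ber10} has poles. Our argument gives such
examples as well; see Remark~1 in Section~\ref{remarks}. Buff had asked
for an entire function with neither fixed points nor invariant Baker
domains, and Bergweiler later found one by a longer
argument~\cite{Ber12}. Theorem~\ref{th1} contains this result.

\begin{cor}
Some transcendental entire function has neither a fixed point nor a
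Baker domain.
\end{cor}

R\"uckert and Schleicher~\cite[Theorem~5.1]{RucSch} showed that between
two invariant accesses to $\infty$ in an immediate basin there lies
another immediate basin or a virtual one, provided that no value is taken
infinitely often by the Newton function in the region between the
accesses. They asked whether this proviso can be dropped. The negative
answer is given by~\cite[Theorem~2]{Ber10}, which we obtain in the same
way as Theorem~\ref{th1}.

\begin{thm}\label{th2}
Some entire function $g$ has a simple zero at $0$ and no other zero, and
is such that $\R$ lies in the immediate basin of $0$ while $N_g$ has no
virtual immediate basin.
\end{thm}

The proofs in~\cite{Ber10,Ber12} use an infinite product whose zeros lie
very densely on a sequence of circles. They combine growth estimates for
the product with estimates of the hyperbolic metric along an invariant
curve in a hypothetical Baker domain. We need none of these, and about
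Baker domains we use only that they are open sets of points with
unbounded orbit. In exchange, our functions are not explicit. We shall
show that
\begin{equation}\label{deff}
f(z):=\exp\left(-\int_0^z e^{-u(t)}\,dt\right)
\end{equation}
satisfies Theorem~\ref{th1} for a generic entire $u$ with $u'(0)=1$, and
that
\begin{equation}\label{defg}
g(z):=z\exp\left(\int_0^z\frac{e^{t^2(1+u(t)^2)}-1}{t}\,dt\right)
\end{equation}
satisfies Theorem~\ref{th2} for a generic entire $u$ that is real
on~$\R$. Here ``generic'' refers to a dense $G_\delta$ set in the topology
of locally uniform convergence.

The idea of combining a closing lemma with Baire's theorem is that of
Pugh's general density theorem~\cite{Pug}. Closing lemmas for entire
maps, and the use of unbounded orbits to make room for a perturbation,
go back to Forn{\ae}ss and Sibony~\cite{ForSib}. The closest result of
this kind that we know is due to Arosio and
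L\'arusson~\cite[Theorems~1 and~4]{AroLar}: for a generic entire function,
all orbits in the Fatou set are bounded. It does not imply the theorems
above, because a generic entire function has infinitely many fixed
points. Our contribution is to notice that orbits can be closed, by an
elementary formula, within the Newton functions of~\eqref{deff}
and~\eqref{defg}. No result from the papers just mentioned is used in
the proofs.

\section{Proofs of Theorems~\ref{th1} and~\ref{th2}}
Let $\E$ be the space of entire functions with the topology of locally
uniform convergence. This topology is given by a complete metric, so
Baire's theorem holds in every closed subset of~$\E$.

\begin{lemma}
Let $X\subset\E$ be closed and nonempty, and let $u\mapsto F_u$ be a
continuous map from $X$ to $\E$ such that every $F_u$ is transcendental.
Suppose that the following holds.
\begin{itemize}
\item[(C)] If $u\in X$ and $z_0\in\C$ has an unbounded orbit under $F_u$,
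then every neighborhood of $u$ contains some $v\in X$ such that $z_0$ is
periodic under~$F_v$.
\end{itemize}
Then, for generic $u\in X$, the points with bounded orbit under $F_u$ are
dense in~$\C$. In particular, $F_u$ has no Baker domain.
\end{lemma}

\begin{proof}
For an open disk $D$ with rational center and radius, put
$$X_D:=\{u\in X: F_u \text{ has a periodic point in } D\}.$$
The function $F_u^n(z)-z$ depends continuously on $u$, and it does not
vanish identically since $F_u$ is not injective. So $X_D$ is open in $X$
by Hurwitz's theorem, and hence its boundary in $X$ is closed and nowhere
dense. By Baire's theorem, a generic $u\in X$ lies on none of these
countably many boundaries.

Fix such a $u$ and any $D$. If the center of $D$ has an unbounded orbit,
then $u\in\overline{X_D}$ by~(C). As $u\notin\partial X_D$, we have
$u\in X_D$, so $D$ contains a periodic point. In either case $D$ contains
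a point with bounded orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $X:=\{u\in\E:u'(0)=1\}$. For $u\in X$ the function $f$
in~\eqref{deff} has no zeros, and its Newton function is
$$F_u(z):=z+e^{u(z)}.$$
This is transcendental because $u$ is nonconstant, and it depends
continuously on~$u$. It remains to verify~(C).

Let $z_k:=F_u^k(z_0)$ be an unbounded orbit. Given $R>|z_0|$, let $n$ be
the first index with $|z_n|>R$. Since $z_n\neq z_0$, there is $w\in\C$
with $z_n+e^w=z_0$. For $m\geq 2$ define $v_m\in X$ by
\begin{equation}\label{pert}
v_m(z):=u(z)+\bigl(w-u(z_n)\bigr)\left(\frac{z}{z_n}\right)^m\,
\prod_{j=0}^{n-1}\frac{z-z_j}{z_n-z_j}.
\end{equation}
Then $v_m(z_j)=u(z_j)$ for $j<n$ and $v_m(z_n)=w$. Thus $F_{v_m}$ has the
cycle
\begin{equation}\label{cycle}
z_0\mapsto z_1\mapsto\dots\mapsto z_n\mapsto z_0.
\end{equation}
Moreover, $v_m\to u$ uniformly for $|z|\leq R$ as $m\to\infty$, because
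$|z_n|>R$. Since $R$ can be taken arbitrarily large, (C) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $X:=\{u\in\E:u(\R)\subset\R\}$. For $u\in X$ the function $g$
in~\eqref{defg} is entire and has a simple zero at $0$ and no other zero.
Its Newton function is
$$F_u(z):=z\left(1-e^{-z^2(1+u(z)^2)}\right).$$
This depends continuously on $u$, and it is transcendental because the
exponent is nonconstant. For real $x\neq0$ we have $0<F_u(x)/x<1$. Hence
every real orbit converges monotonically to the only fixed point, which
is~$0$. Being connected, $\R$ lies in the immediate basin of~$0$.

To verify (C), take an unbounded orbit $(z_k)$ and choose $R$ and $n$ as
before. Then $z_n\notin\R$, since real orbits are bounded. As
$1-z_0/z_n\neq 0$, there is $w\in\C$ with
$$z_n\left(1-e^{-z_n^2(1+w^2)}\right)=z_0.$$
The real polynomial $p(z):=\prod_{j=0}^{n-1}(z-z_j)(z-\overline{z_j})$
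does not vanish at $z_n$, and $1,z_n$ is a basis of $\C$ over~$\R$.
We can therefore write
$$\frac{w-u(z_n)}{z_n^m\,p(z_n)}=\alpha_m+\beta_m z_n$$
with real numbers $\alpha_m,\beta_m=O(|z_n|^{-m})$. The functions
$$v_m(z):=u(z)+(\alpha_m+\beta_m z)\,z^m p(z)$$
belong to $X$ and tend to $u$ uniformly for $|z|\leq R$. Again
$v_m(z_j)=u(z_j)$ for $j<n$ and $v_m(z_n)=w$, so $F_{v_m}$ has the
cycle~\eqref{cycle}. This proves~(C), and the lemma completes the proof.
\end{proof}

\section{Remarks}\label{remarks}
\subsection*{1.}
To obtain an example for the first assertion of Theorem~\ref{th1} with
infinitely many poles, keep $X=\{u\in\E:u'(0)=1\}$ and take
$$f(z)=\exp\left(-\int_0^z e^{-u(t)}\sin t\,dt\right),\qquad
F_u(z)=N_f(z)=z+\frac{e^{u(z)}}{\sin z}.$$
Condition (C), for orbits avoiding the poles, follows from~\eqref{pert}
with $e^w=(z_0-z_n)\sin z_n$. The sets $X_D$ are still open. Indeed, in a
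small disk around a point of period $n$ of $F_u$, the iterate $F_v^n$ is
holomorphic and depends continuously on $v$ for $v$ near~$u$. It is not
the identity for $v=u$: otherwise, by the identity theorem, $F_u$ would be
injective outside a closed countable set, contrary to Picard's theorem.
The proof of the lemma now shows that, for generic $u$, every disk
contains a point whose orbit is bounded or hits a pole. Thus $F_u$ has no
invariant Baker domain.

\subsection*{2.}
For the entire functions $F_u$ provided by the lemma, every point of the
Fatou set has a bounded orbit. For if $F_u^{n_k}\to\infty$ at one point of
a Fatou component, then by normality this holds throughout the component,
which is impossible when the points with bounded orbit are dense. So the
examples of Section~2 also have no escaping or oscillating wandering
domains.

\subsection*{3.}
The function $g$ in Theorem~\ref{th2} has the two accesses required for
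the question of R\"uckert and Schleicher. Since $0<N_g(x)/x<1$ for real
$x\neq 0$ and $N_g(x)/x\to1$ as $x\to\pm\infty$, each real half-axis is
mapped onto itself. The Julia set is nonempty, symmetric about $\R$ and
disjoint from $\R$, so it meets both the upper and the lower half-plane.
Hence the two half-axes are not homotopic in $U\cup\{\infty\}$, where $U$
is the immediate basin of~$0$. Yet neither half-plane contains another
immediate basin or a virtual one.

\begin{thebibliography}{99}

\bibitem{AroLar}
L.\ Arosio and F.\ L\'arusson,
Dynamics of generic endomorphisms of Oka--Stein manifolds,
arXiv:2102.02195.

\bibitem{Ber93}
W.\ Bergweiler,
Iteration of meromorphic functions,
Bull.\ Amer.\ Math.\ Soc.\ (N.\ S.) 29 (1993), 151--188.

\bibitem{Ber10}
W.\ Bergweiler,
Newton's method and Baker domains,
J.\ Difference Equ.\ Appl.\ 16 (2010), 427--432.

\bibitem{Ber12}
W.\ Bergweiler,
An entire function with no fixed points and no invariant Baker domains,
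arXiv:1210.5127.

\bibitem{BerDraLan}
W.\ Bergweiler, D.\ Drasin and J.\ K.\ Langley,
Baker domains for Newton's method,
Ann.\ Inst.\ Fourier 57 (2007), 803--814.

\bibitem{BufRuc}
X.\ Buff and J.\ R\"uckert,
Virtual immediate basins of Newton maps and asymptotic values,
Int.\ Math.\ Res.\ Not.\ 2006, 65498, 1--18.

\bibitem{ForSib}
J.\ E.\ Forn{\ae}ss and N.\ Sibony,
The closing lemma for holomorphic maps,
Ergodic Theory Dynam.\ Systems 17 (1997), 821--837.

\bibitem{Pug}
C.\ C.\ Pugh,
An improved closing lemma and a general density theorem,
Amer.\ J.\ Math.\ 89 (1967), 1010--1021.

\bibitem{RucSch}
J.\ R\"uckert and D.\ Schleicher,
On Newton's method for entire functions,
J.\ London Math.\ Soc.\ 75 (2007), 659--676.

\end{thebibliography}
\end{document}
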